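# Convexity of harmonic functions under a lower Ricci curvature bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mangoubi proved a perturbed log-convexity theorem for the spherical $L^2$-norms of harmonic functions, assuming upper and lower bounds on the sectional curvature. We prove such a theorem assuming only lower bounds on the Ricci curvature and on the conjugate radius, with an error term of optimal order. The Donnelly–Fefferman growth bound follows under the same hypotheses. The main step is the endpoint case $\alpha=1$ of the Anderson–Cheeger $C^\alpha$ estimate: the metric is uniformly Lipschitz in harmonic coordinates.

## 1. Introduction

Manifolds are smooth, connected and of dimension $n\ge2$. The letters $c,C$ and the symbol $O(\cdot)$ involve positive constants depending only on $n$, unless indicated otherwise.

### 1.1. Known results

For a function $u$ harmonic near $p\in M$, let $q(r)=\int_{\partial B(p,r)}u^2\,dA$. In $\mathbb R^n$, $\log q$ is a convex function of $\log r$ (Agmon [Ag], Almgren [Al]). Garofalo and Lin [GL] proved a perturbed version, with constants depending on a Lipschitz bound for the metric in coordinates.

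Mangoubi [M] gave a geometric version. Write $\cot_K r$ for the principal curvature of a sphere of radius $r$ in constant curvature $K$. If $\kappa\le\mathrm{Sec}\le K$ and $r<\min(\operatorname{inj}M,\pi/(2\sqrt{K^+}))$, then $(\log q)'\ge(n-1)\cot_Kr$ and
$$
(\log q)''+\big[\cot_Kr+(n+1)(\cot_\kappa r-\cot_Kr)\big](\log q)'\ge-K-(n-2)K^+-(2n-3)(K-\kappa).\tag{1.1}
$$
For $|\mathrm{Sec}|\le K$ and small radii $r<s$, integration gives
$$
\frac{q(2r)}{q(r)}\le\Big(\frac{q(2s)}{q(s)}\Big)^{1+CKs^2}.\tag{1.2}
$$
From this he derived the Donnelly–Fefferman bound [DF] for eigenfunctions. He asked whether one of the two sectional bounds can be relaxed to a Ricci bound, and whether one can go beyond the injectivity radius [M, §7].

The best related results known to me are the following.

* Berge [B] slightly improved (1.1) for positive curvature, under the same two-sided bound. Di Cerbo [DC] found global monotonicity formulas on rotationally symmetric Cartan–Hadamard manifolds. Uniform propagation of smallness under bounded sectional curvature appears in [SI].
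* A two-sided Ricci bound and a lower injectivity radius bound give $C^{1,\alpha}$ control of the metric (Anderson [An]). So [GL] applies in that case.
* Lower bounds on the Ricci curvature and the injectivity radius give $C^\alpha\cap W^{1,p}$ control for $\alpha<1$, $p<\infty$ (Anderson–Cheeger [AC]). Honda and Zhang [HZ] recently extended this to RCD spaces. They obtain Lipschitz control when an upper or a lower sectional bound is added.

Hölder control is not enough for convexity. Unique continuation can fail for elliptic equations whose coefficients are $C^\alpha$ for every $\alpha<1$ (Pliś [Pl]).

### 1.2. New results

Our hypothesis, for some $\rho>0$, is:

> **(H)** $(M^n,g)$ is complete, $\mathrm{Ric}\ge-(n-1)\rho^{-2}g$, and no geodesic segment of length less than $\rho$ contains a pair of conjugate points.

The condition on conjugate points holds if $\operatorname{inj}M\ge\rho$. It also holds if $\mathrm{Sec}\le\pi^2/\rho^2$. Thus two-sided sectional bounds imply (H) on a complete manifold. Hypothesis (H) imposes no sectional curvature bound, no upper Ricci bound and no lower volume bound.

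Fix $p\in M$. For $r\le\rho$, let $B_r\subset T_pM$ be the ball of radius $r$ about the origin $o$, with the metric $\exp_p^*g$, again denoted $g$. We also write $r$ for the distance from $o$, and set
$$q(r)=\int_{\partial B_r}u^2\,dA .$$
Below the injectivity radius this is the previous definition. Beyond it, harmonic functions on $M$ are pulled back by $\exp_p$, so $q$ is an integral over the immersed geodesic sphere.

**Theorem 1.** *There are $c,C>0$, depending only on $n$, with the following property. Assume (H), let $R\le c\rho$, and let $u\not\equiv0$ be harmonic on $B_{2R}$.*

**(a)** *There are smooth functions $b,\mu$ on $B_{2c\rho}\setminus\{o\}$, independent of $u$ and $R$, with*
$$|b/r-1|+\big||\nabla b|-1\big|+|\mu-1|\le Cr/\rho,$$
*such that $Q(t)=\int_{\{b=t\}}u^2\mu\,dA$ satisfies, for $0<t\le 3R/2$,*
$$
(\log Q)'\ge\frac{n-1}{t},\qquad(\log Q)''+\Big(\frac1t+\frac C\rho\Big)(\log Q)'\ge0 .
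$$

**(b)** *On $(0,R]$ we have $(\log q)'\ge(n-1)(1/r-5/\rho)$. Moreover $\log q=\Phi\circ\tau$, where $\Phi$ is convex and increasing, $\tau$ is increasing, and*
$$|\tau(r)-\log r|\le Cr/\rho .$$
*The functions $\Phi$ and $\tau$ depend on $u$.*

**(c)** *For $0<r\le s\le R/2$,*
$$
\frac{q(2r)}{q(r)}\le\Big(\frac{q(2s)}{q(s)}\Big)^{1+Cs/\rho}.
$$
*For $0<r_1<r_2<r_3\le R$,*
$$
q(r_2)\le q(r_1)^\theta q(r_3)^{1-\theta},\qquad\theta=\max\Big\{0,\frac{\log(r_3/r_2)-Cr_3/\rho}{\log(r_3/r_1)}\Big\}.
$$

The proof rests on the following regularity theorem.

**Theorem 2.** *Under (H) there is a harmonic chart $x$, from a neighbourhood of $o$ in $B_\rho$ onto a Euclidean ball of radius $c\rho$ centred at $x(o)=0$, in which*
$$g_{ij}(0)=\delta_{ij},\qquad|\partial_kg_{ij}|\le C/\rho .$$
*If $\operatorname{inj}M\ge\rho$, this is a chart on $M$.*

The next statement concerns metric balls of $M$ itself, and allows radii beyond both the injectivity radius and the conjugate radius. Write $\mathcal M_u(x,r)=\sup_{B(x,r)}|u|$.

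**Corollary 3.** *Assume (H), and let $L>0$.*

**(a)** *Let $u\not\equiv0$ be bounded and harmonic on $B(p,3R)\subset M$, where $R\le L\rho$. For all $x\in B(p,R)$ and $0<r\le R$,*
$$
\log\frac{\mathcal M_u(x,2r)}{\mathcal M_u(x,r)}\le C(n,L)\,(1+N),\qquad N=\log\frac{\mathcal M_u(p,3R)}{\mathcal M_u(p,R)} .
$$

**(b)** *Let $M$ be closed with diameter $d\le L\rho$, and let $-\Delta\varphi=\lambda\varphi$ with $\varphi\not\equiv0$. For all $x\in M$ and $r>0$,*
$$
\mathcal M_\varphi(x,2r)\le e^{C(n,L)(1+d\sqrt\lambda)}\mathcal M_\varphi(x,r).
$$

The gain over [M] lies in the hypotheses. When two-sided sectional bounds are available, (1.1) and (1.2) have explicit constants and a quadratic error, which we do not sharpen. Section 6 shows that under (H) the changes of form are forced:

* The linear error $s/\rho$ is optimal.
* No inequality of the type (1.1) holds for $q$ itself.
* The Lipschitz bound in Theorem 2 cannot be improved to a uniform modulus of continuity for $\partial g$.
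* Corollary 3(a) fails if either the Ricci bound or the conjugate radius bound is dropped.

The idea behind Theorem 2 is as follows. In harmonic coordinates, $\partial g$ at a point is controlled by $\int|\mathrm{Ric}|\,d^{1-n}\,dV$, where $d$ is the distance from that point. The absence of conjugate points bounds only the radial part $\int\mathrm{Ric}(\nabla d,\nabla d)\,d^{1-n}\,dV$. We show that the contracted Bianchi identity controls the whole integral by this radial part.

From now on we rescale so that $\rho=1$, and put
$$m=n-1,\qquad P=\mathrm{Ric}+mg\ge0,\qquad S=\operatorname{tr}_gP .$$
Since $P\ge0$, we have $|P|\le S$.

## 2. Consequences of the absence of conjugate points

By (H), the index form of a geodesic segment of length at most $1$ is nonnegative on fields vanishing at both ends. Geodesics of $B_1$ project to geodesics of $M$, where they can be extended. The lemmas in this section are of a standard kind; compare [AC] and [DWY].

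**Lemma 4.** *Every unit speed geodesic $\gamma$ of $M$ satisfies $\int_0^{1/2}P(\dot\gamma,\dot\gamma)\,dt\le9m$.*

*Proof.* Let $\phi$ be piecewise linear on $[-\frac14,\frac34]$, equal to $1$ on $[0,\frac12]$ and to $0$ at the ends. Sum the index forms of $\phi E_i$ over a parallel orthonormal normal frame. This gives $\int\mathrm{Ric}(\dot\gamma,\dot\gamma)\phi^2\le m\int\phi'^2=8m$. Add $m\int\phi^2\le m$ and use $P\ge0$. ∎

**Lemma 5.** *On $B_{1/2}\setminus\{o\}$ we have $|\Delta r-m/r|\le5m$.*

*Proof.* Let $r(x)=t$. Project the radial geodesic through $x$ to $M$, and parametrize it as $\gamma:[-\frac12,\frac12]\to M$ with $\gamma(0)=\exp_px$ and $\gamma(t)=p$. In a parallel orthonormal normal frame, let $A,Z$ be the Jacobi matrices with
$$A(0)=0,\quad A'(0)=I,\qquad Z(0)=I,\quad Z'(0)=0.$$

For $0<\sigma\le\frac12$, the Jacobi matrix $Y_\sigma=Z-A\,A(\sigma)^{-1}Z(\sigma)$ equals $I$ at $0$ and vanishes at $\sigma$. The sum of the index forms of its columns on $[0,\sigma]$ is
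$$H(\sigma)=\operatorname{tr}\big(A(\sigma)^{-1}Z(\sigma)\big).$$
In particular $\Delta r(x)=H(t)$.

The Wronskian identities $A^TA'=A'^TA$ and $A^TZ'-A'^TZ=-I$ give $(A^{-1}Z)'=-A^{-1}A^{-T}$. By the AM–GM inequality and Bishop's inequality $\det A\le\sinh^m\sigma$,
$$H'=-|A^{-1}|^2\le-m(\det A)^{-2/m}\le-m/\sinh^2\sigma .$$
So $H-m\coth\sigma$ is nonincreasing. It tends to $0$ as $\sigma\to0$.

Continue $Y_{1/2}$ from $[0,\frac12]$ to $[-\frac12,0]$ by $\phi I$, where $\phi(\sigma)=\sinh(\sigma+\frac12)/\sinh\frac12$. Nonnegativity of the index form gives
$$0\le H(\tfrac12)+m\int_{-1/2}^0(\phi'^2+\phi^2)=H(\tfrac12)+m\coth\tfrac12 .$$
Hence $-2m\coth\frac12\le H(t)-m\coth t\le0$. Finally, $2\coth\frac12<5$ and $0\le\coth t-1/t\le1$. ∎

**Lemma 6.** *At every $y\in B_{1/10}$, the exponential map of $B_1$ is defined on the ball of radius $\frac12$ and is a diffeomorphism onto its image.*

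*Proof.* Let $\ell=r(y)$. The map $F=\exp_y$ is defined on $\hat B=\{|w|<1-\ell\}\subset T_yB_1$, and it is a local diffeomorphism by (H). Give $\hat B$ the metric $F^*g$.

Let $w_0\in\hat B$ be the initial velocity of $s\mapsto(1-s)y$. Then $|w_0|=\ell$ and $F(w_0)=o$. By the Gauss lemma, geodesics of $\hat B$ starting at $w_0$ exist for all lengths less than $1-2\ell$. So we can define
$$\Psi(v)=\exp^{\hat B}_{w_0}\big((dF_{w_0})^{-1}v\big),\qquad v\in B_{1-2\ell}.$$
Since $F$ is a local isometry, $F\circ\Psi=\mathrm{id}$. Also $\Psi(y)=0$, because the geodesic $s\mapsto(1-s)w_0$ lifts $s\mapsto sy$.

On the connected set $\{|w|<1-3\ell\}$, the maps $\Psi\circ F$ and $\mathrm{id}$ are both lifts of $F$ through the local diffeomorphism $F$. They agree at $0$, so they coincide. Hence $F$ is injective there. ∎

## 3. Lipschitz harmonic coordinates

### 3.1. Quoted facts

Let $\mathbb B_s$ denote the Euclidean ball of radius $s$ about $0$.

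**(F1) The Anderson–Cheeger theorem** ([AC]; for the local form see [He, Theorem 1.2]). Let $o$ be a point of a Riemannian $n$-manifold, not necessarily complete, with $\mathrm{Ric}\ge-mg$. Suppose the injectivity radius is at least $\frac12$ at all points of $B(o,\frac1{10})$. Then $B(o,c)$ carries harmonic coordinates in which $\frac12I\le(g_{ij})\le2I$ and $[g_{ij}]_{C^{1/2}}\le C$.

**(F2) The Ricci tensor in harmonic coordinates** (see [Pe]). In harmonic coordinates $\Delta=g^{kl}\partial_k\partial_l$. If the eigenvalues of $(g_{ij})$ lie in $[\frac14,4]$, then the functions $g_{ij}$ satisfy
$$\Delta g_{ij}=-2\,\mathrm{Ric}_{ij}+O(|\partial g|^2).$$

**(F3) Green's function.** Let $g$ be smooth on $\overline{\mathbb B}_s$, with $\frac14I\le(g_{ij})\le4I$ and $s|\partial g|\le1$. For $n\ge3$, the Dirichlet Green function satisfies $0\le\mathcal G(y,z)\le C|y-z|^{2-n}$ [GW, Theorem 1.1].

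In the setting of (F3), apply the interior gradient estimate [GT, Theorem 8.32] on the ball of radius $|y-z|/4$ about $y$. This gives
$$|\partial_y\mathcal G(y,z)|\le C|y-z|^{1-n}\qquad(|y|\le s/2).\tag{3.1}$$
Writing a smooth function $w$ as a harmonic function plus a Green potential, we obtain
$$|\partial w(0)|\le\frac Cs\operatorname*{osc}_{\mathbb B_s}w+C\int_{\mathbb B_s}|\Delta w|\,|z|^{1-n}\,dV .\tag{3.2}$$
Estimate (3.2) also holds for $n=2$. To see this, apply it in dimension three to the metric $g+dt^2$, with $w$ independent of $t$, and use $\int_{\mathbb R}(|z|^2+t^2)^{-1}dt=\pi/|z|$.

### 3.2. The key estimate

**Proposition 7.** *There is $\varepsilon_0=\varepsilon_0(n)\in(0,1)$ with the following property. Let $s\le\frac1{10}$, and let $y$ be coordinates identifying a subset of $B_{1/10}$ with $\overline{\mathbb B}_{2s}$. Suppose that $g_{ij}(0)=\delta_{ij}$ and that $s|\partial g|\le\varepsilon_0$ on $\overline{\mathbb B}_{2s}$. Then*
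$$J:=\int_{\mathbb B_s}S\,|y|^{1-n}\,dV\le C .$$

*Proof.* The integral is finite because $g$ is smooth. Throughout the chart, $g_{ij}=\delta_{ij}+O(\varepsilon_0)$ and the Christoffel symbols are $O(\varepsilon_0/s)$.

*Step 1: the Bianchi identity.* The tensor $T=P-\frac12Sg$ is the Einstein tensor plus a constant multiple of $g$. Hence $\operatorname{div}T=0$. On $\mathbb B_s\setminus\{0\}$ put
$$e=\frac y{|y|},\qquad\eta=1-\frac{|y|}s,\qquad W=\eta\,|y|^{1-n}y^i\partial_i .$$
Then
$$\nabla_jW^i=|y|^{1-n}\Big[\eta\,\delta_{ij}-\big(1+(n-2)\eta\big)e_ie_j+O(\varepsilon_0)\Big].$$
Since $|P|\le S$, we also have $T^j_i=P_{ij}-\frac12S\delta_{ij}+O(\varepsilon_0S)$. Therefore
$$
\begin{aligned}
\nabla_j(T^j_iW^i)&=|y|^{1-n}\Big[\eta\big(1-\tfrac n2\big)S-\big(1+(n-2)\eta\big)\big(P(e,e)-\tfrac12S\big)+O(\varepsilon_0S)\Big]\\
&=|y|^{1-n}\Big[\tfrac12S-\big(1+(n-2)\eta\big)P(e,e)+O(\varepsilon_0S)\Big].
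\end{aligned}
$$
The field $W$ vanishes on $\partial\mathbb B_s$. The flux of $T^j_iW^i$ through $\partial\mathbb B_t$ tends to $0$ as $t\to0$, because $T$ is smooth and $|W|\le Ct^{2-n}$ there. The divergence theorem gives
$$\big(\tfrac12-C\varepsilon_0\big)J\le m\int_{\mathbb B_s}P(e,e)\,|y|^{1-n}\,dV .\tag{3.3}$$

*Step 2: from rays to geodesics.* Let $d$ be the Riemannian distance from the point $y=0$. On $\mathbb B_s$ we have $d=|y|(1+O(\varepsilon_0))$, and $d$ is smooth away from $0$ by Lemma 6.

For small $\varepsilon_0$, the minimizing geodesic from $0$ to a point of $\mathbb B_s$ is too short to leave $\mathbb B_{2s}$. By the geodesic equation, its unit velocity changes by $O(\varepsilon_0)$ in coordinates. Integrating the velocity gives $y/d=\nabla d+O(\varepsilon_0)$, so $e=\nabla d+O(\varepsilon_0)$. Since $P\ge0$,
$$P(e,e)\le2P(\nabla d,\nabla d)+C\varepsilon_0^2S .\tag{3.4}$$

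In geodesic polar coordinates about $y=0$, Bishop's inequality and Lemma 4 give
$$
\int_{\mathbb B_s}P(\nabla d,\nabla d)|y|^{1-n}dV\le C\int_{\mathbb S^{n-1}}\int_0^{2s}P(\dot\gamma_\xi,\dot\gamma_\xi)\Big(\frac{\sinh t}t\Big)^mdt\,d\xi\le C .
$$
With (3.3) and (3.4), this yields $(\frac12-C\varepsilon_0)J\le C$. Choose $\varepsilon_0$ so that $C\varepsilon_0\le\frac14$. ∎

Proposition 7 assumes a Lipschitz bound. We will apply it at the scale where that bound holds automatically.

### 3.3. Proof of Theorem 2

Apply (F1) to $B_1$, which is allowed by Lemma 6. After an affine change of coordinates, we have a harmonic chart $x$ identifying a neighbourhood of $o$ in $B_{1/10}$ with $\overline{\mathbb B}_a$, where $a=a(n)\le\frac1{10}$, and
$$x(o)=0,\qquad g_{ij}(0)=\delta_{ij},\qquad\tfrac14I\le(g_{ij})\le4I,\qquad[g_{ij}]_{C^{1/2}}\le C .$$

Let $x_0$ maximize $(a-|x|)\,|\partial g|(x)$ on $\overline{\mathbb B}_a$. Put $d_0=a-|x_0|$ and $\Lambda=|\partial g|(x_0)$. It suffices to prove $d_0\Lambda\le C$, since then $|\partial g|\le C$ on $\mathbb B_{a/2}$. We may assume $d_0\Lambda>0$.

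By maximality, $|\partial g|\le2\Lambda$ when $|x-x_0|\le d_0/2$. Pass to the harmonic coordinates $y=g(x_0)^{1/2}(x-x_0)$. In these coordinates, on $\overline{\mathbb B}_{d_0/4}$,
$$g_{ij}(0)=\delta_{ij},\qquad|\partial g|\le C\Lambda,\qquad|\partial g|(0)\ge c\Lambda,\qquad[g_{ij}]_{C^{1/2}}\le C .$$

Set $s=\varepsilon/\Lambda$, where $\varepsilon=\varepsilon(n)>0$ is chosen below. If $2s>d_0/4$, then $d_0\Lambda<8\varepsilon$ and we are done.

Otherwise, for small $\varepsilon$, both Proposition 7 and (3.2) apply at scale $s$. By (F2), $|\Delta g_{ij}|\le C(S+1+\Lambda^2)$ on $\mathbb B_s$. Applying (3.2) to each $g_{ij}$ gives
$$
\Lambda\le C\big(s^{-1/2}+J+s+s\Lambda^2\big)\le C\big(\varepsilon^{-1/2}\Lambda^{1/2}+1+\varepsilon\Lambda\big),
$$
with $C$ independent of $\varepsilon$. Fix $\varepsilon$ so that also $C\varepsilon\le\frac12$. Then $\Lambda\le C(\Lambda^{1/2}+1)$, so $\Lambda\le C$. ∎

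## 4. Proof of Theorem 1

We use the chart of Theorem 2 on a ball $\overline{\mathbb B}_a$, with $a=a(n)$ decreased so that (F3) applies. Since $g_{ij}=\delta_{ij}+O(|x|)$, we have $r=|x|(1+O(|x|))$. Following Colding and Minicozzi [CM], we integrate over the level sets of a Green function.

### 4.1. The function $b$

We construct a harmonic function $G=\psi(b)$ on $\{0<|x|<c\}$ such that
$$\psi'(t)=-t^{1-n}(1+O(t)),\qquad\psi''(t)=m\,t^{-n}(1+O(t)),\tag{4.1}$$
$$b=|x|+O(|x|^2),\qquad\partial b=\partial|x|+O(|x|),\qquad\partial^2b=\partial^2|x|+O(1).\tag{4.2}$$

*The case $n\ge3$.* Let $\Gamma=|x|^{2-n}/(n-2)$. Away from $0$, set
$$f=\Delta\Gamma=(g^{ij}-\delta^{ij})\partial_i\partial_j\Gamma .$$
Then $|f|\le C|x|^{1-n}$ and $|\partial f|\le C|x|^{-n}$. Define
$$v(x)=\int_{\mathbb B_a}\mathcal G(x,z)f(z)\,dV(z),\qquad G=\Gamma+v .$$
The function $G$ is harmonic, hence smooth, away from $0$. By (3.1), for $0<|x|\le a/2$,
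$$|\partial v(x)|\le C\int_{\mathbb R^n}|x-z|^{1-n}|z|^{1-n}\,dz=C|x|^{2-n}.$$
The integral converges because $n\ge3$.

We have $g^{ij}\partial_i\partial_jv=-f$. Apply the interior Schauder estimate to $v-v(x)$ on the ball of radius $|x|/2$ about $x$. This gives $|\partial^2v(x)|\le C|x|^{1-n}$ for $0<|x|\le a/4$.

Put $\psi(t)=G(t,0,\dots,0)$. Then (4.1) holds. Integrating $\partial v$ along coordinate spheres gives $|G(x)-\psi(|x|)|\le C|x|^{3-n}$. Hence $b=\psi^{-1}\circ G$ is defined and smooth for $0<|x|<c$, and $b=|x|+O(|x|^2)$. The other two estimates in (4.2) follow by inserting the bounds on $\partial v$ and $\partial^2v$ into
$$\partial G=\psi'(b)\,\partial b,\qquad\partial^2G=\psi'(b)\,\partial^2b+\psi''(b)\,\partial b\otimes\partial b .$$

*The case $n=2$.* Let $\tilde x$ be the harmonic conjugate of $x^1$ with $\tilde x(0)=0$. The form $d\tilde x=*dx^1$ has uniformly Lipschitz coefficients and equals $dx^2$ at $0$. So the holomorphic function $z=x^1+i\tilde x$ has bounded second derivatives, and it agrees with $x^1+ix^2$ to first order at $0$. Take $b=|z|$ and $\psi(t)=-\log t$. Then (4.1) is clear, and (4.2) follows from the chain rule.

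*Consequences.* Set $b(o)=0$. By (4.2), $b$ increases strictly along coordinate rays near $0$. So for $t\le c$, the set $\Omega_t=\{b<t\}$ is a smooth star-shaped domain. Let $\Sigma_t$ be its boundary and $\nu$ its outer unit normal.

By (4.2), the bound on $\partial g$, and the identity $x^j\partial_i\partial_j|x|=0$,
$$\partial_j(b\,\partial_ib)=\delta_{ij}+O(|x|),\qquad|\nabla b|^2=1+O(|x|),\qquad\partial|\nabla b|^2=O(1).$$
Therefore the vector field $X=b\nabla b/|\nabla b|^2$ is Lipschitz and satisfies
$$\nabla X=\mathrm{Id}+O(|x|).\tag{4.3}$$
Put $\mu=b^{m}|\nabla G|$. Then $\mu=1+O(r)$, so $b$ and $\mu$ obey the bounds stated in (a).

### 4.2. Proof of (a)

Let $\beta=-\psi'>0$, so that $|\nabla G|=\beta(b)|\nabla b|$. For smooth $w$, the divergence theorem applied to $-w\nabla G$ and the coarea formula give
$$\frac d{dt}\int_{\Sigma_t}w\,|\nabla G|=\beta(t)\int_{\Sigma_t}\partial_\nu w .\tag{4.4}$$
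Define
$$I(t)=\int_{\Sigma_t}u^2|\nabla G|,\qquad D(t)=\int_{\Omega_t}|\nabla u|^2=\int_{\Sigma_t}u\,\partial_\nu u .$$
We have $I>0$, by the maximum principle and unique continuation for the smooth metric $g$. Also $Q=t^mI$, and $I'=2\beta D\ge0$ by (4.4). This proves the first inequality in (a).

Since $u$ is harmonic, (4.3) gives the Rellich identity on $\Omega_t$ in the form
$$
\operatorname{div}\big(|\nabla u|^2X-2\langle X,\nabla u\rangle\nabla u\big)=|\nabla u|^2\operatorname{div}X-2\langle\nabla_{\nabla u}X,\nabla u\rangle=(n-2+O(t))|\nabla u|^2 .
$$
On $\Sigma_t$ we have $X=t\nu/|\nabla b|$, and $D'=\int_{\Sigma_t}|\nabla u|^2/|\nabla b|$. Integrating over $\Omega_t$ gives
$$D'\ge2\int_{\Sigma_t}\frac{(\partial_\nu u)^2}{|\nabla b|}+\Big(\frac{n-2}t-C\Big)D .$$
By Cauchy–Schwarz,
$$D^2\le\frac I\beta\int_{\Sigma_t}\frac{(\partial_\nu u)^2}{|\nabla b|}.$$
By (4.1), $\beta'/\beta=-m/t+O(1)$. Combining these facts,
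$$I''=\frac{\beta'}\beta I'+2\beta D'\ge\frac{(I')^2}I-\Big(\frac1t+C\Big)I' .$$
Thus $(\log I)''+(1/t+C)(\log I)'\ge0$. The function $m\log t$ satisfies the same linear inequality. Adding the two proves (a).

### 4.3. Proof of (b)

We have
$$q'=2\int_{B_r}|\nabla u|^2+\int_{\partial B_r}u^2\Delta r .$$
Lemma 5 gives the lower bound for $(\log q)'$. In particular $q$ is strictly increasing for $r<\frac15$.

Next we compare $q$ with $Q$. For a smooth domain $\Omega$ with $o\in\Omega\Subset B_{2R}$, let $h_\Omega$ be the harmonic function in $\Omega$ with boundary values $u^2$. Since $u^2$ is subharmonic, $h_\Omega\ge u^2$. By the maximum principle, $h_\Omega(o)$ is therefore nondecreasing in $\Omega$.

Let $\omega=|\mathbb S^{n-1}|$. The flux of $-\nabla G$ through $\Sigma_t$ equals its flux through arbitrarily small coordinate spheres, so it equals $\omega$. Applying (4.4) to $h_{\Omega_t}$ and letting the level tend to $0$ gives
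$$I(t)=\omega\,h_{\Omega_t}(o).\tag{4.5}$$

For the geodesic ball, put $E(s)=s^{-m}\int_{\partial B_s}h_{B_r}$ for $0<s\le r$. Then
$$E'(s)=s^{-m}\int_{\partial B_s}h_{B_r}\,\Big(\Delta r-\frac ms\Big),$$
so $|E'|\le5mE$ by Lemma 5. Since $E(0+)=\omega h_{B_r}(o)$,
$$q(r)=\omega\,r^m\,h_{B_r}(o)\,e^{O(r)}.\tag{4.6}$$

Now $\Omega_{re^{-Cr}}\subset B_r\subset\Omega_{re^{Cr}}$. So (4.5) and (4.6) give
$$e^{-C'r}Q(re^{-Cr})\le q(r)\le e^{C'r}Q(re^{Cr}).$$
By (a), $Q(e^\epsilon t)\ge e^{m\epsilon}Q(t)$ for $\epsilon\ge0$. After enlarging $C$ and decreasing $c$, we obtain
$$Q(re^{-Cr})\le q(r)\le Q(re^{Cr}),\qquad0<r\le R .$$
Hence there is a unique $t(r)\in[re^{-Cr},re^{Cr}]$ with $Q(t(r))=q(r)$. It is strictly increasing, because $q$ and $Q$ are.

Let $C_0$ be the constant in the second inequality of (a), and define
$$\sigma(t)=\log t+\int_0^t\frac{e^{-C_0s}-1}s\,ds=\log t+O(t).$$
Write $\log Q=\Phi\circ\sigma$. Then $\Phi'(\sigma(t))=te^{C_0t}(\log Q)'(t)$, which is positive and nondecreasing by (a). So $\Phi$ is increasing and convex. The function $\tau(r)=\sigma(t(r))$ has the required properties.

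### 4.4. Proof of (c)

For $r\le s$ we have $\tau(r)\le\tau(s)$ and $\tau(2r)\le\tau(2s)$. Convexity of $\Phi$ gives
$$\frac{\log q(2r)-\log q(r)}{\tau(2r)-\tau(r)}\le\frac{\log q(2s)-\log q(s)}{\tau(2s)-\tau(s)} .$$
Both denominators equal $\log2+O(s)$. This proves the first inequality.

The second inequality is clear if $\theta=0$. Suppose $\theta>0$. Let $C_1$ be the constant in (b), and take $C\ge2C_1$ in the definition of $\theta$. Then
$$\theta\tau(r_1)+(1-\theta)\tau(r_3)\ge\log r_2+Cr_3-C_1r_3\ge\tau(r_2).$$
The claim follows because $\Phi$ is increasing and convex. ∎

## 5. Proof of Corollary 3

**(a)** Normalize $\mathcal M_u(p,3R)=1$. Put $r_0=\min(c_1,R/10)$, with $c_1=c_1(n)$ small. Fix $x\in B(p,R)$ and write $\mathcal M(r)=\mathcal M_u(x,r)$.

We apply Theorem 1 at $x$ to $u\circ\exp_x$, with $4r_0$ in place of $R$. The map $\exp_x$ sends the tangent ball of radius $r$ onto $B(x,r)$, so suprema are unchanged by the pullback.

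By (4.6), the maximum principle, and Harnack's inequality for $h_{B_r}\ge u^2$ in the chart of Theorem 2,
$$c\,\mathcal M(2r/3)^2\le r^{-m}q(r)\le C\,\mathcal M(r)^2,\qquad r\le4r_0 .$$
Use the three-sphere inequality in Theorem 1(c) with radii $r,3r,4r$. Since $\log(4/3)/\log4>\frac15$, we have $\theta\ge\frac1{10}$ for small $c_1$. As $q$ is increasing,
$$\mathcal M(2r)\le C\,\mathcal M(r)^{1/10}\mathcal M(4r)^{9/10},\qquad r\le r_0.\tag{5.1}$$
Using the doubling inequality in Theorem 1(c) twice, we get for $r\le r_0$
$$
\frac{\mathcal M(2r)^2}{\mathcal M(r)^2}\le C\frac{q(4r)}{q(r)}\le C\Big(\frac{q(4r_0)}{q(r_0)}\Big)^2\le C\Big(\frac{\mathcal M(4r_0)}{\mathcal M(r_0/2)}\Big)^4.\tag{5.2}
$$

Define $F(x)=-\log\mathcal M_u(x,r_0/2)\ge0$ on $B(p,R)$. If $d(x,x')\le r_0/2$, then $B(x',r_0/2)\subset B(x,r_0)$. So (5.1) gives
$$F(x)\le10F(x')+C .$$
Some point of $B(p,R)$ has $F\le N+1$. Any two points of $B(p,R)$ are joined, through $p$, by a chain of at most $C(n,L)$ such steps. Hence $F\le C(n,L)(1+N)$ on $B(p,R)$.

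Finally, $\log(\mathcal M(2r)/\mathcal M(r))$ is at most $F(x)$ when $r_0\le r\le R$. By (5.2), it is at most $C+2F(x)$ when $r\le r_0$.

**(b)** We use a harmonic extension, as in [M]. The product $M\times\mathbb R$ satisfies (H) with the same $\rho$, and $u(y,t)=\varphi(y)e^{\sqrt\lambda t}$ is harmonic on it.

Apply (a) with $p=(x,0)$ and $R=d$. Then $N\le3d\sqrt\lambda$. Moreover,
$$\mathcal M_\varphi(x,r)\le\mathcal M_u(p,r)\le e^{r\sqrt\lambda}\mathcal M_\varphi(x,r).$$
This proves the claim for $r\le d$. For $r>d$ it is trivial. ∎

## 6. Sharpness

### 6.1. The form of the conclusions

Let $0<w\le s\le1$ and $\delta=c_0\sqrt{sw}$, where $c_0=c_0(n)\le\frac12$ is small. Let $\chi$ be smooth, with $\chi=0$ on $[0,s]$, $\chi=1$ on $[s+w,\infty)$ and $0\le\chi'\le2/w$. On $\mathbb R^n$ take
$$g=dr^2+f(r)^2g_{\mathbb S^{n-1}},\qquad f(0)=0,\quad f'=1-\delta\chi .$$

*These metrics satisfy (H) with $\rho=1$.* The sectional curvatures lie between $-f''/f$ and $(1-f'^2)/f^2$. So they are nonnegative and at most
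$$k(r)=\frac{2\delta}{sw}\mathbf 1_{[s,s+w]}(r)+\frac{8\delta}{r^2}\mathbf 1_{[s,\infty)}(r).$$
The function $F=\int_0^rf$ satisfies $\nabla^2F=f'g\ge g/2$. Parametrize a complete unit speed geodesic so that $F$ is smallest at $t=0$. Then $r^2/2\ge F\ge t^2/4$ along it.

Since $F(s+w)-F(s)\le2sw$, the same convexity shows that the geodesic spends time at most $C\sqrt{sw}$ in $\{s\le r\le s+w\}$. Thus
$$\int k\,dt\le \frac{C\delta}{\sqrt{sw}}+\frac{C\delta}s\le Cc_0<1 .$$
A field $V$ vanishing at the ends of a segment of length at most $1$ satisfies $\max|V|^2\le\int|V'|^2$. So the index form is positive definite, and (H) holds.

Now take $p=0$ and $u=1$, so that $q=\omega f^{m}$.

*The linear error is optimal.* Let $w=s$. For $r\le s/2$ we have $q(2r)/q(r)=2^m$. Since $\int_s^{2s}\chi\ge s/4$, we have $q(2s)/q(s)\le(2-c_0s/4)^m$. So the exponent in the doubling inequality of Theorem 1(c) must be at least $1+cs$.

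*Theorem 2 is optimal.* Again let $w=s$, and let $s\to0$. The scalar curvature is nonnegative, and its integral over $B_{2s}$ is at least $cs^{n-1}$. In a chart with the bounds of Theorem 2,
$$\mathrm{Scal}=\partial_kA^k+O(1),$$
where $A^k$ is a universal smooth function of $(g,\partial g)$. Suppose $\partial g$ had a modulus of continuity independent of $s$. Multiply by a cutoff at scale $s$, subtract the constants $A^k(0)$, and integrate by parts. The integral is then $o(s^{n-1})$, a contradiction.

*There is no pointwise inequality for $q$.* Fix $s$ and let $w\to0$. At a point where $\chi'\ge1/w$,
$$(\log q)''\le\frac{mf''}f\le-\frac{c_0}{2\sqrt{sw}}\to-\infty,\qquad0<(\log q)'\le\frac ms .$$
So (H) implies no inequality $(\log q)''+A(r)(\log q)'\ge-B(r)$ with locally bounded $A,B$ depending only on $n$ and $\rho$.

### 6.2. The Ricci bound is needed

The hyperbolic plane of curvature $-A^2$ has no conjugate points. The function $u=\tanh^k(Ar/2)\cos k\vartheta$ is harmonic on it. With $p$ the origin and $R=1$, we have $N\to0$ as $A\to\infty$. However, $\mathcal M_u(p,2r)/\mathcal M_u(p,r)\to2^k$ as $r\to0$, and $k$ is arbitrary.

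### 6.3. The conjugate radius bound is needed

The following is a smooth variant of the horn mechanism of Deng and Zhao [DZ], using a warping function from Wei [W]. On $\mathbb R^{17}\times\mathbb S^2$, let
$$g=dr^2+h^2g_{\mathbb S^{16}}+f^2g_{\mathbb S^2},\qquad y=1+r^2,\quad h=ry^{-1/4},\quad f=\epsilon y .$$
Direct computation gives
$$
-\frac{h''}h\ge\frac1{4y},\qquad\frac{1-h'^2}{h^2}\ge\frac1{2y},\qquad\frac{f''}f=\frac2y,\qquad\frac{f'^2}{f^2}\le\frac4y,\qquad\frac{f'h'}{fh}\le\frac2y .
$$
The three Ricci eigenvalues therefore satisfy
$$-16\frac{h''}h-2\frac{f''}f\ge0,\qquad-\frac{h''}h+15\frac{1-h'^2}{h^2}-2\frac{f'h'}{fh}\ge0,$$
$$-\frac{f''}f+\frac{1-f'^2}{f^2}-16\frac{f'h'}{fh}\ge\frac1{\epsilon^2y^2}-\frac{38}y\ge-361\epsilon^2 .$$
So the Ricci bound in (H) holds with $n=19$ and $\rho=1/(5\epsilon)$.

Let $Y$ be a coordinate function on $\mathbb S^2\subset\mathbb R^3$, and put $V=h^{16}y^2$. Let $\phi$ be the regular solution of
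$$(V\phi')'=2V\phi/f^2,\qquad\phi(0)=1,\quad\phi'(0)=0 .$$
Then $\phi$ is increasing and $u=\phi(r)Y$ is harmonic. At the point $p$ where $r=0$ and $Y=1$, we have $\mathcal M_u(p,r)=\phi(r)$.

The function $\zeta=f\phi'/\phi$ satisfies $\zeta(0)=0$ and
$$\zeta'=\frac{2-\zeta^2}f-\Big(\frac{V'}V-\frac{f'}f\Big)\zeta\le\frac{2-\zeta^2}f .$$
Hence $\zeta\le\sqrt2$. With $R=\rho$, this gives $N\le\sqrt2/(\epsilon\rho)=5\sqrt2$.

On the other hand, $V\phi'(r)\ge2\epsilon^{-2}\phi(1)\int_1^rh^{16}$ for $1\le r\le2$. So $\phi(2)/\phi(1)\ge c\epsilon^{-2}$, which is unbounded as $\epsilon\to0$. Thus Corollary 3(a) fails under the Ricci bound alone.
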